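\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Critical scaling for an annealed charged polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
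We consider a polymer on $\Z$ whose monomers carry i.i.d.\ charges that interact at self-intersections. Caravenna, den Hollander, P\'etr\'elis and Poisat proved that the annealed model has a first-order transition from a ballistic to a subballistic phase. They obtained analyticity and central limit theorems strictly inside the ballistic phase. We determine what happens \emph{at the critical curve}, for every charge distribution in their class.

The free energy is infinitely differentiable up to the curve but has an \emph{essential singularity} there, and we find the growth of its derivatives with the exact constant. The position and the charge satisfy a joint invariance principle on scale $\sqrt n$. This disproves their prediction of downward fluctuations of order $n^{2/3}$. The normal approximation of the lower tail holds up to an explicit multiple of $n^{3/5}(\log n)^{2/5}$ and fails beyond it. Finally, a chain of length $n$ stays ballistic past the critical point, up to a distance equal to an explicit multiple of $(n^{-1}\log n)^{2/3}$, and then collapses within a window of width $1/n$.

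The proofs rest on a renewal representation and a sharp estimate for the weight of a collapsed piece of the chain at criticality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In the charged polymer of Kantor and Kardar \cite{KK}, two monomers that occupy the same site repel or attract each other according to the signs of their charges. For the annealed model on $\Z$, Caravenna, den Hollander, P\'etr\'elis and Poisat \cite{CHPP} found a spectral formula for the free energy. They deduced that a critical curve separates a ballistic phase from a subballistic phase, and that the speed and the charge jump across this curve.

Their finer results need the excess free energy to be positive, which makes collapsed pieces of the chain exponentially rare. On the critical curve this is no longer so, and three questions remain:
\begin{itemize}
\item[(1)] How regular is the free energy at the curve? Can it be continued through it?
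\item[(2)] How does the critical polymer fluctuate?
\item[(3)] Where, and how abruptly, does a chain of finite length collapse?
\end{itemize}
Question (2) is raised in \cite[Section 1.5, item 4]{CHPP}, with the prediction that the fluctuations have order $\sqrt n$ upwards and order $n^{2/3}$ downwards. We answer all three questions. The prediction turns out to be false.

Section \ref{ss:model} recalls the model and the results of \cite{CHPP} that we use. Sections \ref{ss:gen}--\ref{ss:asy} contain four theorems, which are discussed in Section \ref{ss:disc}. Section \ref{s:ren} sets up the renewal representation, and Sections \ref{s:gen}--\ref{s:asy} prove the theorems. Appendix \ref{app} contains elementary estimates on the single-site weight.

\subsection{Model and assumptions}\label{ss:model}

Write $\N_0=\N\cup\{0\}$. Let $S$ be simple random walk on $\Z$, with law $\mathrm P$. Let $(\omega_i)_{i\in\N}$ be i.i.d.\ with law $\bbP$. As in \cite{CHPP}, we assume that $\omega_1$ has mean $0$, variance $1$ and all exponential moments. Nothing else is assumed. Put
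\[
\Omega_n=\sum_{i=1}^n\omega_i,\qquad
H_n=\sum_{x\in\Z}\Big(\sum_{i=1}^n\omega_i\ind_{\{S_i=x\}}\Big)^2 .
\]
For charge bias $\delta\ge0$ and inverse temperature $\beta>0$, the \emph{annealed polymer measure} is the law on the first $n$ monomers given by
\[
\frac{\dd\bbP_n^{\delta,\beta}}{\dd(\bbP\times\mathrm P)}
=\frac{e^{\delta\Omega_n-\beta H_n}}{Z_n^{*,\delta,\beta}} .
\]
The normalisation $Z_n^{*,\delta,\beta}$ is the excess partition function of \cite{CHPP}. Define
\[
g_{\delta,\beta}(\ell)=\bbE\big[e^{\delta\Omega_\ell-\beta\Omega_\ell^2}\big],\qquad
Q(i,j)=\binom{i+j}{i}2^{-(i+j+1)},
\]
and, for $\mu\ge0$, the symmetric operator on $\ell^2(\N_0)$ with entries
\[
A_{\mu,\delta,\beta}(i,j)=e^{-\mu(i+j+1)}\,g_{\delta,\beta}(i+j+1)\,Q(i,j).
\]
We use the following facts from \cite[Theorems 1.1--1.4 and 1.9]{CHPP}.
\begin{itemize}
\item[(F1)] The limit $F^*(\delta,\beta)=\lim_n n^{-1}\log Z_n^{*,\delta,\beta}\ge0$ exists and is convex. There is a continuous strictly increasing curve $\beta_c$, with $\beta_c(0)=0$, such that $F^*>0$ if and only if $\beta<\beta_c(\delta)$. On the \emph{ballistic phase} $\cB=\{0<\beta\le\beta_c(\delta)\}$ we have $\|A_{F^*(\delta,\beta),\delta,\beta}\|=1$.
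\item[(F2)] $|S_n|/n$ and $\Omega_n/n$ converge in probability to $v(\delta,\beta)$ and $\rho(\delta,\beta)$, which are positive on $\cB$ and zero elsewhere. The functions $F^*,v,\rho$ are analytic in the interior of $\cB$.
\item[(F3)] For $\delta>0$ there is a $K_\delta\in(0,\infty)$ with $F^*(\delta,\beta)\sim K_\delta[\beta_c(\delta)-\beta]$ as $\beta\uparrow\beta_c(\delta)$.
\end{itemize}

Throughout the paper we fix an arbitrary critical point $(\delta_0,\beta_0)$, with $\delta_0>0$ and $\beta_0=\beta_c(\delta_0)$. We write $v,\rho,K$ and $\bbP_n$ for the above objects at this point. We also put
\[
a(m)=m^{1/3}(\log m)^{2/3}\quad(m\ge1),\qquad a(0)=0,\qquad \chi=\tfrac12(3\pi^2)^{1/3}.
\]
The letters $c,C$ denote positive constants whose values may vary.

\subsection{Theorems: general properties}\label{ss:gen}

The first theorem describes the boundary behaviour of the free energy.

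\begin{theorem}\label{t:sing}
{\rm(1)} The restrictions of $F^*$, $v$ and $\rho$ to $\cB$ are $C^\infty$ up to and including the critical curve.\\
{\rm(2)} The left derivatives at the critical point satisfy
\[
\frac{\partial^kF^*}{\partial\beta^k}(\delta_0,\beta_0-)
=(k!)^3\left[\frac{8K/\pi^2+o(1)}{(\log k)^2}\right]^k,\qquad k\to\infty .
\]
In particular, $\beta\mapsto F^*(\delta_0,\beta)$ has no analytic continuation from the left through $\beta_0$.
\end{theorem}

The second theorem extends the central limit theorem \cite[Theorem 1.7]{CHPP} to the critical curve. Constant sequences are allowed in it.

\begin{theorem}\label{t:clt}
There exist $Z_\infty\in(0,\infty)$ and a positive definite $2\times2$ matrix $\Sigma$ such that the following hold whenever $(\delta_n,\beta_n)\in\cB$ converges to $(\delta_0,\beta_0)$.\\
{\rm(1)} $e^{-nF^*(\delta_n,\beta_n)}Z_n^{*,\delta_n,\beta_n}\to Z_\infty$.\\
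{\rm(2)} Under $\bbP_n^{\delta_n,\beta_n}(\,\cdot\mid S_n>0)$, the process
\[
\frac1{\sqrt n}\Big(S_{\lfloor nt\rfloor}-nt\,v(\delta_n,\beta_n),\
\Omega_{\lfloor nt\rfloor}-nt\,\rho(\delta_n,\beta_n)\Big)_{0\le t\le1}
\]
converges in law to a Brownian motion with covariance $\Sigma$.
\end{theorem}

\subsection{Theorems: asymptotic properties}\label{ss:asy}

Next we determine how far the normal approximation reaches at criticality, and what replaces it. Let $\Psi(t)$ be the probability that a standard normal variable exceeds $t$.

\begin{theorem}\label{t:dev}
Let $(V_n,u,\sigma^2)$ be either $(|S_n|,v,\Sigma_{11})$ or $(\Omega_n,\rho,\Sigma_{22})$. Put
\[
b_n=n^{3/5}(\log n)^{2/5},\qquad \Delta=\Big(\frac{125\pi^2\sigma^6}{128\,u}\Big)^{1/5},
\]
and let $x=x_n\ge0$.\\
{\rm(1)} If $x=o(n^{2/3})$, then $\bbP_n(V_n\ge un+x)\sim\Psi(x/(\sigma\sqrt n))$.\\
{\rm(2)} If $\limsup x/b_n<\Delta$, then $\bbP_n(V_n\le un-x)\sim\Psi(x/(\sigma\sqrt n))$.\\
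{\rm(3)} If $x/\sqrt n\to\infty$ and $\limsup x/n<u$, then
\[
-\log\bbP_n(V_n\le un-x)\sim J_n(x):=\min_{y\in\N_0}\left[\frac{(x-uy)_+^2}{2\sigma^2n}+\chi a(y)\right].
\]
If in addition $\liminf x/b_n>\Delta$, then $\bbP_n(V_n\le un-x)/\Psi(x/(\sigma\sqrt n))\to\infty$.
\end{theorem}

The last theorem concerns the other side of the critical curve.

\begin{theorem}\label{t:fss}
There is a sequence $\beta_n^*$ with
\[
\beta_n^*-\beta_0\sim\frac{\chi}{K}\Big(\frac{\log n}{n}\Big)^{2/3}
\]
such that the following hold for every bounded sequence $\beta_n\ge\beta_0$, where we put $\pi_n=[1+e^{Kn(\beta_n-\beta_n^*)}]^{-1}$.\\
{\rm(1)} For every bounded continuous $\varphi\colon\R^3\to\R$,
\[
\bbE_n^{\delta_0,\beta_n}\Big[\varphi\Big(\frac{|S_n|}n,\frac{\Omega_n}n,\frac{H_n}n\Big)\Big]
=\pi_n\,\varphi(v,\rho,K)+(1-\pi_n)\,\varphi(0,0,0)+o(1).
\]
{\rm(2)} If $\liminf\pi_n>0$, then the total variation distance between $\bbP_n^{\delta_0,\beta_n}(\,\cdot\mid H_n>Kn/2)$ and $\bbP_n$ tends to zero.\\
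{\rm(3)} If $\beta_n-\beta_0=O(a(n)/n)$, then
\[
\log Z_n^{*,\delta_0,\beta_n}=-\min\{Kn(\beta_n-\beta_0),\,\chi a(n)\}+o(a(n)).
\]
\end{theorem}

\subsection{Discussion}\label{ss:disc}

\step{1.} By Theorem \ref{t:clt}, the critical fluctuations have order $\sqrt n$ in both directions. By Theorem \ref{t:dev}, a downward deviation of order $n^{2/3}$ has probability at most $\exp[-cn^{2/9}(\log n)^{2/3}]$. The asymmetry anticipated in \cite{CHPP} does exist, but only in the far tails. At criticality the rate function of the speed in \cite[Theorem 1.6]{CHPP} vanishes on $[0,v]$. Theorem \ref{t:dev}(3) gives the true cost on this interval:
\[
\log\bbP_n(|S_n|\le\theta n)\sim-\chi(1-\theta/v)^{1/3}a(n),\qquad 0<\theta<v .
\]

\step{2.} Behind all four theorems is Proposition \ref{p:drop}: at criticality, a piece of $m$ monomers that cannot be cut has weight $e^{-(\chi+o(1))a(m)}$. The scale $a(m)$ comes from the confinement mechanism of Donsker and Varadhan \cite{DV}. It was put forward for the subballistic phase in \cite[Chapter 8]{dH} and \cite[Section 1.5, item 7]{CHPP}. As noted in \cite{BHP}, the argument sketched in \cite{dH} needs $\log g_{\delta,\beta}$ to be super-additive. This would force $g_{\delta,\beta}\le1$, which fails on the critical curve. We use a spectral gap to control the sites with small local time instead.

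\step{3.} The closest analogue of Theorem \ref{t:clt} is due to Ioffe and Velenik \cite{IV}. They prove a central limit theorem at critical drift for self-attractive walks in $d\ge2$, also through a renewal structure. Kosygina and Mountford \cite{KM} prove ballisticity at criticality for such walks, including in $d=1$. These works assume an attractive interaction, and the charged polymer is neither attractive nor repulsive.

\step{4.} Theorem \ref{t:sing} is a polymer version of Isakov's theorem for the low-temperature Ising model \cite{Is}, which Friedli and Pfister \cite{FP} extended to other contour models. The competition in Theorem \ref{t:dev}(3) is familiar from sums of stretched exponential variables \cite{Na,BKLP} and from droplet formation \cite{BCK}. Rounding on the scale of the inverse volume, as in Theorem \ref{t:fss}, was established for lattice spin systems by Borgs and Koteck\'y \cite{BK}.

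\step{5.} Our results do not decide the borderline case $x\sim\Delta b_n$ of Theorem \ref{t:dev}(2), and they give $\beta_n^*-\beta_0$ to leading order only. The proofs are one-dimensional, so they say nothing about the model in $d\ge2$ studied in \cite{BHP}.

\section{Renewal representation at the critical curve}\label{s:ren}

In Section \ref{ss:blocks} we cut the polymer into blocks. In Section \ref{ss:matrix} we express their weights through the operator $A$. In Section \ref{ss:drop} we estimate the weight of a long block, and in Section \ref{ss:law} we record the consequences.

\subsection{Chains and blocks}\label{ss:blocks}

A \emph{chain} is a nearest-neighbour path $(s_1,\dots,s_m)$ in $\Z$, taken up to translation, together with charges $(\omega_1,\dots,\omega_m)$. It has length $\tau=m\ge1$, extension $X=|s_m-s_1|+1$, total charge $\Omega$ and energy $H$. Let $W_{\delta,\beta}$ be the measure on chains that gives each path the weight $2^{-\tau}$ and integrates the charges against $e^{\delta\Omega-\beta H}\,\dd\bbP$. Write $W=W_{\delta_0,\beta_0}$. Then
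\[
Z_n^{*,\delta,\beta}=2\,W_{\delta,\beta}(\tau=n).
\]
Under $\bbP_n^{\delta,\beta}$, the chain $(S_i,\omega_i)_{1\le i\le n}$ has the law of $W_{\delta,\beta}$ restricted to $\{\tau=n\}$ and normalised. Moreover, $\big||S_n|-X\big|\le2$.

An edge is a \emph{cut edge} if the chain crosses it exactly once. A \emph{block} is a chain without cut edges. Let $\cI_-$ be the set of blocks that end at their rightmost site, let $\cI_+$ be the set of blocks that start at their leftmost site, and put $\cI=\cI_-\cap\cI_+$.

All cut edges of a chain are crossed in the same direction. Deleting them identifies the right-moving chains made of $k\ge2$ blocks with
\begin{equation}\label{e:dec}
\cI_-\times\cI^{k-2}\times\cI_+ .
\end{equation}
The left-moving chains are their mirror images. Different blocks occupy disjoint sets of sites. Hence $\tau,X,\Omega,H$ are additive over blocks, and $W_{\delta,\beta}$ is a product measure on \eqref{e:dec}. This is a variant of Kesten's decomposition into irreducible bridges \cite{Ke}.

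\subsection{Matrix representation}\label{ss:matrix}

Define contractions on $\ell^2(\N_0)$ by $\Pi(j,i)=\ind_{\{i=j\ge1\}}$ and $D(j,i)=\ind_{\{i=j-1\}}$. Note that $D=\Pi D$. The next lemma is a form of the Markov property of edge crossings, see \cite{Kn} and \cite[Theorem 2.3]{CHPP}.

\begin{lemma}\label{l:mat}
Let $A=A_{\mu,\delta,\beta}$. The blocks that occupy $\{1,\dots,R\}$, start at $s$ and end at $e$ have total $e^{-\mu\tau}W_{\delta,\beta}$-weight
\begin{equation}\label{e:mat}
(AJ_1AJ_2\cdots J_{R-1}A)(0,0),\qquad
J_y=\begin{cases}D^\top,&y<s\wedge e,\\ \Pi,&s\wedge e\le y<s\vee e,\\ D,&y\ge s\vee e.\end{cases}
\end{equation}
The terms in which the $y$-th factor $A$ has indices $(i_y,j_y)$ correspond to local time $\ell_y=i_y+j_y+1$ at site $y$.
\end{lemma}

\begin{proof}
Let $i_y$ and $j_y$ count the left and right steps from $y$, omitting the step that follows the last visit to $y$. If $y\ne e$, then the omitted step points towards $e$. We have $\ell_y=i_y+j_y+1$ and $i_1=j_R=0$. Comparing the crossings of $(y,y+1)$ in the two directions gives
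\begin{equation}\label{e:bal}
i_{y+1}=j_y+\ind_{\{y<s\}}-\ind_{\{y\ge e\}} .
\end{equation}
This edge is a cut edge if and only if $s\wedge e\le y<s\vee e$ and $j_y=0$. So the constraints on a block are those encoded by the $J_y$.

Conversely, take numbers $(i_y,j_y)$ satisfying these constraints. At each site, order the $i_y+j_y$ steps arbitrarily, and append a step towards $e$ if $y\ne e$. Follow these lists from $s$. By \eqref{e:bal}, arrivals and departures balance at every site, if the start counts as an arrival and the end as a departure. So the walk can only stop at $e$, and only after all steps into $e$ have been used. These steps include the last entries of the neighbouring lists, which are therefore exhausted. By induction on the distance to $e$, all lists are exhausted.

Hence there are $\prod_y\binom{i_y+j_y}{i_y}$ paths with the given numbers. Each has weight $\prod_y2^{-\ell_y}e^{-\mu\ell_y}g_{\delta,\beta}(\ell_y)$.
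\end{proof}

The first claim of the next lemma also appears in the proof of \cite[Proposition 2.11]{CHPP}.

\begin{lemma}\label{l:gap}
Let $(\delta,\beta)\in\cB$, $\mu=F^*(\delta,\beta)$ and $A=A_{\mu,\delta,\beta}$. Then $\|A\Pi\|<1$ and
\begin{equation}\label{e:one}
\int_{\cI}e^{-\mu\tau}\,\dd W_{\delta,\beta}=1 .
\end{equation}
\end{lemma}

\begin{proof}
By (F1) and Lemma \ref{l:app}(3), $A$ is compact and has norm $1$. Its entries are strictly positive. If $\|A\Pi\|=1$, then there is a unit vector $f\ge0$ with $f(0)=0$ and $\|Af\|=1$. This gives $A^2f=f$, which is impossible because $(A^2f)(0)>0$.

Let $\nu$ be the strictly positive eigenvector with $A\nu=\nu$. Then $\nu=\nu(0)A\ind_{\{0\}}+A\Pi\nu$. Iterating and evaluating at $0$, we get $1=\sum_{k\ge0}[(A\Pi)^kA](0,0)$. By Lemma \ref{l:mat} with $s=1$ and $e=R$, this is \eqref{e:one}.
\end{proof}

\subsection{The weight of a long block}\label{ss:drop}

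\begin{proposition}\label{p:drop}
{\rm(1)} There is an $\eta\in(0,\delta_0\wedge\beta_0)$ such that, as $m\to\infty$,
\[
\int_{\text{\rm blocks with }\tau=m}e^{\eta(X+|\Omega|+H)}\,\dd W\le e^{-(\chi-o(1))a(m)} .
\]
{\rm(2)} Uniformly for $(\delta,\beta)$ in compact subsets of $\R\times(0,\infty)$,
\[
W_{\delta,\beta}(\cI\cap\{\tau=m\})\ge e^{-(\chi+o(1))a(m)} .
\]
\end{proposition}

\begin{proof}
The constant $\chi$ enters through
\begin{equation}\label{e:var}
\min_{w>0}\Big[\frac{\pi^2m}{2w^2}+\frac w3\log m\Big]=\chi a(m),
\end{equation}
where the minimum is attained at $w=(3\pi^2m/\log m)^{1/3}$. Steps 1--4 prove (1), and Step 5 proves (2).

\step{1. Set-up.} We have $X\le R$ and $e^{\eta|\Omega|}\le e^{\eta\Omega}+e^{-\eta\Omega}$. So it suffices to bound the weights \eqref{e:mat} with $A$ replaced by $\hat A=e^\eta A_{0,\delta_0\pm\eta,\beta_0-\eta}$. By Lemmas \ref{l:gap} and \ref{l:app}(3), we can choose $\eta$ so small that $\|\hat A\|\,\|\hat A\Pi\|<1$. Each $J\in\{\Pi,D,D^\top\}$ satisfies $J=\Pi J$ or $J=J\Pi$, so that $\|\hat AJ\hat A\|\le\|\hat A\|\,\|\hat A\Pi\|$. Consequently there is a $q_0<1$ such that any product $\hat AJ_1\cdots J_{k-1}\hat A$ has norm at most $Cq_0^k$.

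Fix a small $\eps>0$, and put $h=m^{2/3-\eps}$ and $r=(m/\log m)^{1/3}$. Call a site \emph{heavy} if $\ell_y>h$, and \emph{light} otherwise. Fix $w_*\in\{0,\dots,m\}$, and consider the blocks whose longest run of heavy sites has length $w_*$. Set
\[
\bar w=(w_*\vee\eps r)+1,\qquad\theta=(1-\eps)\pi/\bar w,\qquad\lambda=-\log\cos\theta\ge\theta^2/2 .
\]
As $m\to\infty$, the quantities $\theta$, $h\theta^2$ and $h\lambda$ tend to zero uniformly in $w_*$. We multiply the weight of each site by $e^{\lambda\ell_y}$, and the weight of each heavy site by a further factor $h^{1/2-\eps}$. We now show that the total modified weight is bounded.

\step{2. Light runs.} The modified kernel of a light site is entrywise at most $e^{\lambda h}\hat A$. So for large $m$ a run of $k$ light sites contributes a matrix of norm at most $Cq^k$, where $q=(1+q_0)/2$.

\step{3. Heavy runs.} Put $Q_\lambda(i,j)=e^{\lambda(i+j+1)}Q(i,j)$. By Lemma \ref{l:app}(1), the modified kernel of a heavy site is at most $Ch^{-\eps}Q_\lambda$. Consider a maximal run of $w\le w_*$ heavy sites. Its two outer indices are at most $h$, by \eqref{e:bal}, because each neighbouring site is light or absent. We claim that
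\begin{equation}\label{e:heavy}
T=Q_\lambda J_1Q_\lambda\cdots J_{w-1}Q_\lambda,\ \text{restricted to indices}\le h,\ \text{has norm}\le2^w .
\end{equation}
Let $\phi_s(j)=s^j$. The negative binomial series gives
\[
Q_\lambda\phi_s=f(s)\,\phi_{f(s)},\qquad f(s)=\frac1{2\cos\theta-s},\qquad 0<s<2\cos\theta .
\]
Also $J\phi_s\le(s\vee s^{-1})\phi_s$ for each $J$. Put $c_k=\cos((k-\frac{w+1}2)\theta)$ for $0\le k\le w+1$. These numbers are positive and satisfy $c_{k+1}=2c_k\cos\theta-c_{k-1}$. Hence the ratios $s_k=c_k/c_{k+1}$ satisfy $s_k=f(s_{k-1})$. They increase from $s_0=1/b$ to $s_w=b$, where
\[
b=\frac{c_1}{c_0}=\cos\theta+\sin\theta\,\tan\frac{(w+1)\theta}2\le e^{C_\eps w\theta^2}.
\]
It follows that $T\phi_{1/b}\le b^{2w}\phi_b$. For $i\le h$ and large $m$ we therefore get
\[
\sum_{j\le h}T(i,j)\le b^{2w+2h}\le e^{2C_\eps w(\pi\theta+h\theta^2)}\le2^w .
\]
The transpose of $T$ has the same form, so \eqref{e:heavy} follows from the Schur test. Thus the run contributes a matrix of norm at most $(Ch^{-\eps})^w$.

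\step{4. Summation.} The number of light runs exceeds the number of heavy runs by at most one. So for given $R,s,e$ and a given set of $k$ heavy sites, the modified weight is at most $Cq^{R-k}(Ch^{-\eps})^k$. Summing over these choices gives at most
\[
C\sum_{R\ge1}R^2(q+Ch^{-\eps})^R\le C .
\]
Undoing the modification, we find that the blocks under consideration with $\tau=m$ have weight at most $C\exp[-\lambda m-(\frac12-\eps)w_*\log h]$. Since $w_*\ge\bar w-\eps r-1$ and $r\log m=a(m)$, we obtain from \eqref{e:var} that
\[
\lambda m+(\tfrac12-\eps)w_*\log h
\ge(1-C\eps)\Big[\frac{\pi^2m}{2\bar w^2}+\frac{\bar w}3\log m\Big]-(\eps r+1)\log m
\ge(\chi-C\eps)a(m),
\]
with absolute constants $C$. Sum over $w_*$, let $m\to\infty$, and then let $\eps\downarrow0$.

\step{5. Lower bound.} Choose an integer $w=(3\pi^2m/\log m)^{1/3}+O(1)$ with the same parity as $m$, and write $m-1=2k+3(w-1)$. Take the paths that make a loop of $2k$ steps from $1$ inside $\{1,\dots,w\}$, and then go straight to $w$, back to $1$, and again to $w$. They belong to $\cI$.

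By the spectral decomposition of the walk killed outside $\{1,\dots,w\}$, the loops have probability at least $\frac2{w+1}\sin^2(\frac\pi{w+1})\cos^{2k}(\frac\pi{w+1})$. By Lemma \ref{l:app}(1) and the inequality of arithmetic and geometric means, $\prod_yg_{\delta,\beta}(\ell_y)\ge c^w(m/w)^{-w/2}$. Since $\log(m/w)\sim\frac23\log m$, the claim follows from \eqref{e:var}.
\end{proof}

\subsection{The renewal law}\label{ss:law}

Let $\cU=\{|\delta-\delta_0|<\eta/2,\ |\beta-\beta_0|<\eta/2\}$. For $(\delta,\beta)\in\cB\cap\cU$, let $\bP_{\delta,\beta}$ be the probability measure on $\cI$ given by \eqref{e:one}, and write $\bP=\bP_{\delta_0,\beta_0}$. On blocks,
\begin{equation}\label{e:dom}
e^{-F^*(\delta,\beta)\tau}\,\dd W_{\delta,\beta}\le e^{\eta(|\Omega|+H)/2}\,\dd W .
\end{equation}
By Proposition \ref{p:drop}, all moments of $(\tau,X,\Omega,H)$ under $\bP_{\delta,\beta}$ are therefore bounded and continuous on $\cB\cap\cU$. Under $\bP$, the variables $X,\Omega,H$ have exponential tails, whereas
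\begin{equation}\label{e:tail}
\bP(\tau=m)=e^{-(\chi+o(1))a(m)} .
\end{equation}
Since $\bP_{\delta,\beta}(\tau=1)>0$, the function
\begin{equation}\label{e:G}
\Gamma_{\delta,\beta}(w)=\sum_{k\ge0}\bP_{\delta,\beta}(\tau>k)\,w^k=\frac{1-\bE_{\delta,\beta}[w^\tau]}{1-w}
\end{equation}
has no zero in the closed unit disc.

\section{General properties: proofs}\label{s:gen}

Section \ref{ss:clt} proves Theorem \ref{t:clt}. Sections \ref{ss:smooth}--\ref{ss:der} prove Theorem \ref{t:sing}.

\subsection{Invariance principle}\label{ss:clt}

We allow $(\delta_n,\beta_n)\in\cB$ to converge to any point of $\cB\cap\cU$, and we centre with the ratios
\begin{equation}\label{e:ratio}
v(\delta,\beta)=\frac{\bE_{\delta,\beta}X}{\bE_{\delta,\beta}\tau},\qquad
\rho(\delta,\beta)=\frac{\bE_{\delta,\beta}\Omega}{\bE_{\delta,\beta}\tau}.
\end{equation}
Applied to constant sequences, the argument shows that these ratios are indeed the limits in (F2). We use the notation for the limit point $(\delta_0,\beta_0)$. The proof has 3 steps.

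\step{1. Uniform renewal theorem.} Let $U_n(k)$ be the probability that $k$ is a partial sum of the lengths of i.i.d.\ blocks with law $\bP_{\delta_n,\beta_n}$. The increments $U_n(k)-U_n(k-1)$ are the coefficients of $1/\Gamma_{\delta_n,\beta_n}$. By \eqref{e:dom}, $\Gamma_{\delta_n,\beta_n}\to\Gamma_{\delta_0,\beta_0}$ in the convolution algebra $\ell^1(\N_0)$. The limit is invertible by Wiener's lemma, and inversion is continuous. Hence
\begin{equation}\label{e:ren}
U_n(k_n)\to1/\bE\tau\qquad\text{whenever }k_n\to\infty .
\end{equation}

\step{2. Partition function.} Chains that consist of one block have vanishing weight by Proposition \ref{p:drop}(1). By \eqref{e:dec}, \eqref{e:dom}, \eqref{e:ren} and dominated convergence,
\[
e^{-nF^*(\delta_n,\beta_n)}Z_n^{*,\delta_n,\beta_n}\to Z_\infty=\frac{4\,W(\cI_-)\,W(\cI_+)}{\bE\tau}.
\]
The same argument shows that the first and the last block converge in law, so they do not affect the scaling limit. Given these two blocks, the others are i.i.d.\ with law $\bP_{\delta_n,\beta_n}$, conditioned to have a renewal at a time $n'=n-O(1)$.

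\step{3. Scaling limit.} First omit the conditioning. The vectors $(X-v\tau,\Omega-\rho\tau)$, with $v,\rho$ evaluated at $(\delta_n,\beta_n)$, are centred. They have bounded third moments and convergent covariances. Inside a block the centred process moves by at most $C\tau+\sum_i|\omega_i|$. This variable has bounded third moment by Lemma \ref{l:app}(2), so its maximum over $n$ blocks is $o(\sqrt n)$ in probability. Donsker's theorem for triangular arrays and the law of large numbers for the renewal times now give convergence to Brownian motion, with
\[
\Sigma=\frac{\mathrm{Cov}_{\bP}(X-v\tau,\ \Omega-\rho\tau)}{\bE\tau}.
\]

By \eqref{e:ren}, the conditioned law has a bounded density with respect to the unconditioned law. So tightness is preserved. Let $T$ be the first renewal time after $(1-\eps)n$. On the blocks up to time $T$ the density equals $U_n(n'-T)/U_n(n')$, which tends to $1$ in probability. Hence the limit is unchanged on $[0,1-\eps]$ for every $\eps>0$. The event $\{S_n>0\}$ agrees with the event that the chain is right-moving, up to vanishing probability.

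Finally, suppose that $c_1(X-v\tau)+c_2(\Omega-\rho\tau)=0$ a.s. The block with one monomer forces $c_2=0$. The blocks with $(\tau,X)=(1,1)$ and $(4,2)$ then force $c_1=0$. So $\Sigma$ is positive definite. \qed

\subsection{Smoothness}\label{ss:smooth}

By Proposition \ref{p:drop}(1), the function
\[
\Phi(\delta,\beta,\mu)=\bE\big[e^{(\delta-\delta_0)\Omega-(\beta-\beta_0)H-\mu\tau}\big]
\]
is $C^\infty$ on $\cU\times[0,\infty)$, with all derivatives continuous up to $\mu=0$. It therefore has a $C^\infty$ extension to negative $\mu$ \cite{Se}. We have $\partial_\mu\Phi=-\bE\tau\ne0$ at $(\delta_0,\beta_0,0)$, and $\Phi(\delta,\beta,F^*(\delta,\beta))=1$ on $\cB\cap\cU$ by \eqref{e:one}. Since $F^*$ is continuous, the implicit function theorem shows that near $(\delta_0,\beta_0)$ it agrees on $\cB$ with a $C^\infty$ function. The same then holds for the ratios \eqref{e:ratio}. This proves Theorem \ref{t:sing}(1). Differentiating in $\beta$ and comparing with (F3) gives $K=\bE H/\bE\tau$.

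\subsection{Growth of the derivatives}\label{ss:der}

Write the Taylor series of $t\mapsto F^*(\delta_0,\beta_0-t)$ at $0+$ as $Kt+q(t)$, with $q(t)=\sum_{k\ge2}f_kt^k$. We prove that
\begin{equation}\label{e:fk}
\frac{\partial^kF^*}{\partial\beta^k}(\delta_0,\beta_0-)=(-1)^kk!\,f_k\sim\frac{K^k\,\bE\tau^k}{\bE\tau}.
\end{equation}
Together with \eqref{e:mom} below and Stirling's formula, this gives Theorem \ref{t:sing}(2). The argument is in the spirit of Bender's treatment of divergent series \cite{Be}. It has 4 steps.

\step{1. Moments.} Define $m_k$ by $\chi a(m_k)=3k$, so that $m_k\sim8k^3/(\pi^2\log^2k)$. We claim that
\begin{equation}\label{e:mom}
\|\tau\|_k:=(\bE\tau^k)^{1/k}\sim e^{-3}m_k .
\end{equation}
The lower bound follows from \eqref{e:tail} at $m=\lceil m_k\rceil$. For the upper bound, the values $m\le\eps m_k$ contribute at most $(\eps m_k)^k$ to $\bE\tau^k$. For $m=xm_k$ with $x>\eps$, and large $k$, we have $a(m)\ge(1-\eps)x^{1/3}a(m_k)$. So \eqref{e:tail} gives
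\[
m^k\,\bP(\tau=m)\le m^{-2}m_k^k\,x^ke^{-3k(1-\eps)^2x^{1/3}}
\le m^{-2}\big(e^{-3}(1-\eps)^{-6}m_k\big)^k .
\]
This proves \eqref{e:mom}.

Put $\xi=H-K\tau$ and $U=H+K\tau$. Since $\|H\|_k\le Ck$ and $k^2=o(\|\tau\|_k)$, Minkowski's inequality gives $\bE U^k\sim K^k\bE\tau^k$. The binomial theorem gives $|\bE\xi^k-(-K)^k\bE\tau^k|\le\bE U^k-K^k\bE\tau^k$. Therefore, with $c_k=\bE U^k/k!$, it suffices to prove that
\begin{equation}\label{e:goal}
f_k\,\bE\tau=\bE\xi^k/k!+o(c_k).
\end{equation}
Let $N_k=\|U\|_k$ and $r_k=N_k/k$, so that $r_k\sim ck^2/\log^2k$. We have $c_l\le(er_l)^l$ and $\max_{l\le k}r_l\sim r_k$. Since $0.35\,e<0.96$, it follows that for large $k$
\begin{equation}\label{e:poly}
\sum_{l=2}^kl\,c_ls^l\le s^2\sum_{l\ge2}l\,(er_l)^2(0.96)^{l-2}=Cs^2,\qquad 0\le s\le0.35/r_k .
\end{equation}

\step{2. An a priori bound.} Since $\bE\xi=0$, equation \eqref{e:one} gives the identity of formal power series
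\[
q(t)\,\bE\tau=\sum_{l\ge2}\frac1{l!}\,\bE\big[(t\xi-q(t)\tau)^l\big].
\]
Let $G(s)=K^{-1}\sum_{j\ge2}|f_j|s^j$, and let $G_j$ be its truncation at degree $j$. From $|\xi|\le U$ and $\tau\le U/K$ we get
\begin{equation}\label{e:maj}
\big|f_k\bE\tau-\bE\xi^k/k!\big|\le[s^k]\sum_{l\ge2}c_l\big\{(s+G(s))^l-s^l\big\},
\end{equation}
where $[s^k]$ extracts the coefficient of $s^k$. The right-hand side involves only $l\le k$ and $f_2,\dots,f_{k-1}$. Hence
\[
K\,\bE\tau\,G_j(s)\le\sum_{l=2}^jc_l\,(s+G_{j-1}(s))^l,\qquad s\ge0,\quad G_1=0 .
\]
Let $k$ be large, $j\le k$ and $s\le1/(3r_k)$. If $G_{j-1}(s)\le s/20$, then \eqref{e:poly} gives $G_j(s)\le Cs^2\le s/20$. By induction on $j$,
\begin{equation}\label{e:apr}
G_k(s)\le Cs^2\le s/20,\qquad 0\le s\le1/(3r_k).
\end{equation}

\step{3. The remainder.} Put $k'=\lfloor k/2\rfloor+1$ and $t=1/r_k$. Since $r_k/r_{k'}\to4$, we may apply \eqref{e:apr} with index $k'$ at $t$, and \eqref{e:poly} with index $k'$ at $t+G_{k'}(t)$. Moreover,
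\begin{equation}\label{e:cj}
c_j\le N_k^j/j!\le c_k\,t^{k-j},\qquad 0\le j\le k .
\end{equation}
A term of degree $k$ in \eqref{e:maj} contains at most one factor $f_j$ with $j>k'$.

Consider first the terms with no such factor. They come from $c_{j+i}\binom{j+i}{i}s^jG_{k'}(s)^i$ with $i\ge1$ and $j+i\le k$. By \eqref{e:cj}, $c_{j+i}\binom{j+i}i\le c_kt^{k-j}N_k^i/i!$. So these terms sum to at most
\[
c_k\big(e^{N_kG_{k'}(t)}-1\big)=o(c_k),
\]
because $N_kG_{k'}(t)\le Ck/r_k\to0$.

Let $B_k=\max_{2\le j\le k}|f_j|/c_j$. The terms with one such factor have $l\le k'$. By \eqref{e:cj} and \eqref{e:poly}, they sum to
\begin{align*}
\sum_{k'<j<k}\frac{|f_j|}K\,[s^{k-j}]\sum_{l=2}^{k'}l\,c_l\,(s+G_{k'}(s))^{l-1}
&\le\frac{B_{k-1}c_k}K\sum_{l=2}^{k'}l\,c_l\,(t+G_{k'}(t))^{l-1}\\
&\le CB_{k-1}c_k\,t .
\end{align*}

\step{4. Conclusion.} We have shown that the left-hand side of \eqref{e:maj} is $o(c_k)(1+B_{k-1})$. In particular, $|f_k|/c_k\le C+\frac12B_{k-1}$ for large $k$, so $B_k$ is bounded. This yields \eqref{e:goal}, and hence \eqref{e:fk}. \qed

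\section{Asymptotic properties: proofs}\label{s:asy}

In Section \ref{ss:short} we separate the contributions of short and long blocks. Section \ref{ss:dev} proves Theorem \ref{t:dev}, and Section \ref{ss:fss} proves Theorem \ref{t:fss}.

\subsection{Short and long blocks}\label{ss:short}

Put $L=\lceil(\log n)^4\rceil$, so that $a(L)/\log n\to\infty$. Call a block \emph{long} if $\tau>L$, and \emph{short} otherwise. Let $Y$ be the total length of the long blocks of a chain. Thus $Y=0$ or $Y>L$. For $V\in\{X,\Omega,H\}$, put
\[
u=\bE V/\bE\tau>0,\qquad\xi=V-u\tau,\qquad\sigma^2=\bE\xi^2/\bE\tau .
\]

\begin{proposition}\label{p:short}
Fix $\eps>0$, and let $n$ be large and $\eps n\le N\le n$.\\
{\rm(1)} For complex $z$ with $|z|\le L^{-2}$,
\[
M_N(z):=\int_{\tau=N,\,Y=0}e^{z(V-uN)}\,\dd W=\tfrac12Z_\infty\,e^{\sigma^2z^2N/2+h(z)},
\]
where $h$ is analytic and $|h(z)|\le C(N|z|^3+|z|+n^{-9})$.\\
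{\rm(2)} If $\sigma>0$ and $0\le x=o(n^{2/3})$, then
\[
W\big(\tau=N,\ Y=0,\ \pm(V-uN)\ge x\big)\sim\tfrac12Z_\infty\,\Psi\big(x/(\sigma\sqrt N)\big).
\]
{\rm(3)} For real $|\theta|\le L^{-2}$ and $0\le y\le n$,
\[
\int_{\tau=n,\,Y=y}e^{\theta V}\,\dd W
\le C\exp\Big[\theta u(n-y)+\tfrac12\sigma^2\theta^2n+Cn|\theta|^3-(\chi-\eps)a(y)\Big].
\]
\end{proposition}

\begin{proof}
(1) Let $\Lambda(z,w)$ be the integral of $e^{z\xi}w^\tau$ against $W$ over the short blocks in $\cI$. Define $\Lambda_\pm$ in the same way with $\cI_\pm$. These functions are polynomials in $w$. By Proposition \ref{p:drop}(1), their derivatives up to order three are bounded uniformly in $n$ for $|z|\le L^{-2}$ and $|w|\le e^{1/L}$. Restricting to short blocks changes any fixed moment by $O(n^{-10})$. By \eqref{e:dec},
\[
M_N(z)=[w^N]\,\frac{2\Lambda_-(z,w)\Lambda_+(z,w)}{1-\Lambda(z,w)} .
\]
Put $\Gamma(w)=\sum_{k<L}\bP(k<\tau\le L)w^k$. For $|w|\le e^{1/L}$ we have
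\[
1-\Lambda(z,w)=(1-w)\Gamma(w)+O(|z|+n^{-10}).
\]
Moreover, $\Gamma(w)$ is within $O(1/L)$ of $\Gamma_{\delta_0,\beta_0}(w/(1\vee|w|))$, so $|\Gamma|\ge c$ by \eqref{e:G}. On the circle $|w|=e^{1/L}$ the main term thus has modulus at least $c/L$. By Rouch\'e's theorem, $1-\Lambda(z,\cdot)$ has exactly one zero $e^{-\kappa(z)}$ inside the circle. It is simple, and $\kappa(z)=O(|z|+n^{-10})$. By uniqueness, $\kappa(z)$ is real when $z$ is real. Expanding $\Lambda(z,e^{-\kappa})=1$ to second order and using $\bE\xi=0$, we get
\begin{equation}\label{e:kappa}
\kappa(z)=\tfrac12\sigma^2z^2+O(|z|^3+n^{-10}).
\end{equation}
The residue theorem now gives
\[
M_N(z)=\Big[\frac{2\Lambda_-\Lambda_+}{w\,\partial_w\Lambda}\Big]_{w=e^{-\kappa(z)}}e^{N\kappa(z)}+O(Le^{-N/L}).
\]
The bracket equals $\frac12Z_\infty+O(|z|+n^{-10})$. The error term is $O(n^{-10})$ times the main term. This proves (1).

\medskip\noindent
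(2) We use Cram\'er's method and treat the plus sign; the minus sign is identical. Put $\theta=x/(\sigma^2N)$ and $\lambda=x/(\sigma\sqrt N)=o(N^{1/6})$. Tilt $W$ on $\{\tau=N,Y=0\}$ by $e^{\theta V}$ and normalise. Under the resulting law, $\Xi=(V-uN-x)/(\sigma\sqrt N)$ has characteristic function
\[
\exp\big[-t^2/2+h\big(\theta+it/(\sigma\sqrt N)\big)-h(\theta)\big].
\]
Cauchy's estimate on a disc of radius $|z|\vee N^{-1/2}$ gives $|h'(z)|\le C(N|z|^2+1)$ for $|z|\le L^{-2}/3$. So for $|t|\le c\sqrt N/L^2$ the increment of $h$ above has modulus at most
\[
C|t|(1+\lambda^2+t^2)/\sqrt N\le1+t^2/4 .
\]
By Esseen's smoothing inequality \cite[Section XVI.3]{Fe}, the distribution function of $\Xi$ is uniformly within $C(\lambda^2+L^2)/\sqrt N=o(1/(1+\lambda))$ of the standard normal one. Since $e^{\lambda^2/2}\Psi(\lambda)\ge c/(1+\lambda)$, the tilted expectation of $e^{-\lambda\Xi}\ind_{\{\Xi\ge0\}}$ is asymptotic to $e^{\lambda^2/2}\Psi(\lambda)$. The required weight is this expectation multiplied by $M_N(\theta)e^{-\theta x}\sim\frac12Z_\infty e^{-\lambda^2/2}$.

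\medskip\noindent
(3) The case $y=0$ follows from (1). Let $y>L$, and put $\kappa=\kappa(\theta)$. The measure $e^{\theta\xi-\kappa\tau}\dd W$ is a probability measure on the short blocks in $\cI$. So it gives mass at most $1$ to the sequences of such blocks with any prescribed total length. A short first or last block contributes a further factor $\Lambda_\mp(\theta,e^{-\kappa})\le C$.

Suppose that the chain has $k$ long blocks, with lengths $m_1,\dots,m_k$. There are at most $n^k$ choices for these lengths, and at most $(n+1)^k$ choices for the total lengths of the groups of short blocks around them. By Proposition \ref{p:drop}(1), the $i$-th long block contributes at most $e^{-(\chi-\eps/2)a(m_i)}$. Since $a(m)/m$ decreases for $m\ge3$, we have $\sum_ia(m_i)\ge a(y)$. The integral is therefore at most
\[
Ce^{(\theta u+\kappa)(n-y)}\,e^{-(\chi-\eps)a(y)}\sum_{k\ge1}\big[n(n+1)e^{-\eps a(L)/2}\big]^k .
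\]
The sum tends to zero, and \eqref{e:kappa} completes the proof.
\end{proof}

\subsection{Deviations at criticality}\label{ss:dev}

Take $V=X$ or $V=\Omega$. Replacing $|S_n|$ by $X$ shifts $x$ by at most $2$, which affects none of the claims. (For bounded $x$, parts (1) and (2) follow from Theorem \ref{t:clt}.) Recall that $W(\tau=n)\to\frac12Z_\infty$. The proof has 4 steps.

\step{1. The upper tail.} By Proposition \ref{p:short}(2), the event $\{Y=0\}$ already gives the stated asymptotics. Proposition \ref{p:short}(3) with $\theta=x/(\sigma^2n)$ gives
\[
\bbP_n(Y=y,\ V\ge un+x)\le C\exp\big[-x^2/(2\sigma^2n)-(\chi-\eps)a(y)\big].
\]
We have $\Psi(x/(\sigma\sqrt n))\ge cn^{-1/2}e^{-x^2/(2\sigma^2n)}$, and
\begin{equation}\label{e:sum}
\sqrt n\sum_{y>L}e^{-\eps a(y)}\to0\qquad\text{for every }\eps>0 .
\end{equation}
So the terms with $y>L$ are negligible, which proves part (1).

\step{2. The lower tail below the threshold.} Apply Proposition \ref{p:short}(3) with
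\[
\theta=-\min\{(x-uy)_+/(\sigma^2n),\,L^{-2}\}.
\]
If the minimum is attained by the first entry, then
\begin{equation}\label{e:low}
\bbP_n(Y=y,\ V\le un-x)\le C\exp\Big[-\frac{(x-uy)_+^2}{2\sigma^2n}+Cn|\theta|^3-(\chi-\eps)a(y)\Big].
\end{equation}
Otherwise the probability is at most $Ce^{-cn/L^4}$. For $x=O(b_n)$ the first case applies, and $n|\theta|^3\to0$. By Proposition \ref{p:short}(2) and \eqref{e:sum}, part (2) follows once we show that $\limsup T_n(x)<\chi$, where
\[
T_n(x)=\sup_{y>L}\frac{x^2-(x-uy)_+^2}{2\sigma^2n\,a(y)} .
\]
The function $T_n$ is non-decreasing, so it suffices to consider $x=\Delta'b_n$ with $0<\Delta'<\Delta$. Write $y=sx/u$. The ratio in the supremum equals
\[
\frac{x^2}{2\sigma^2n\,a(x/u)}\times\big[1-(1-s)_+^2\big]\frac{a(x/u)}{a(sx/u)} .
\]
The first factor converges to $\Delta'^{5/3}u^{1/3}(5/3)^{2/3}/(2\sigma^2)$. For fixed $s_0>0$, the second factor converges to $s^{2/3}(2-s)$ uniformly on $[s_0,1]$. It is at most $1$ for $s\ge1$. It is at most $2s_0^{2/3}+o(1)$ for $s\le s_0$, because $y/a(y)$ increases. The maximum of $s^{2/3}(2-s)$ is $\frac65(\frac45)^{2/3}>1$, attained at $s=\frac45$. Using $\chi^3=3\pi^2/8$, we obtain, for every $\Delta'>0$,
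\begin{equation}\label{e:T}
T_n(\Delta'b_n)\to\frac35\Big(\frac43\Big)^{2/3}\frac{\Delta'^{5/3}u^{1/3}}{\sigma^2}=\chi\Big(\frac{\Delta'}\Delta\Big)^{5/3}.
\end{equation}
This proves part (2).

\step{3. The upper bound in part (3).} We have $J_n(x)\to\infty$ and $J_n(x)\le\chi a(n)=o(n/L^4)$. In \eqref{e:low}, the term $n|\theta|^3$ is $O(L^{-2})$ times the quadratic term. So the right-hand side of \eqref{e:low} is at most $C\exp[-(1-C\eps)J_n(x)-\eps a(y)]$. Summing over $y$ gives $\bbP_n(V\le un-x)\le e^{-(1-o(1))J_n(x)}$.

\step{4. The lower bound in part (3).} By both parts of Proposition \ref{p:drop}, there is a $C_1$ such that the blocks in $\cI$ with $\tau=y$ and $|V|\le C_1a(y)$ have weight at least $e^{-(\chi+o(1))a(y)}$. Let $L<y\le(1-c)n$. Insert such a block, reflected if necessary, after the first block of a chain with $\tau=n-y$ and $Y=0$. This operation is injective. By Proposition \ref{p:short}(2),
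\begin{equation}\label{e:glue}
\bbP_n(V\le un-x)\ge c\,e^{-(\chi+o(1))a(y)}\,\Psi\Big(\frac{x'}{\sigma\sqrt{n-y}}\Big)
\end{equation}
whenever $0\le x'=o(n^{2/3})$ and $uy-C_1a(y)+x'\ge x$.

Let $y_*$ be a minimiser in $J_n(x)$, and fix a small $\eps>0$. By passing to subsequences we may assume one of three cases.
\begin{itemize}
\item $x/b_n\to\infty$. Then $x^2/n\gg a(x)$, so $J_n(x)\sim\chi a(x/u)$. Use \eqref{e:glue} with $y=\lceil(1+\eps)x/u\rceil$ and $x'=0$.
\item $x=O(b_n)$ and $y_*\le\eps x/u$. Then $J_n(x)\ge(1-\eps)^2x^2/(2\sigma^2n)$. Use Proposition \ref{p:short}(2) directly.
\item $x=O(b_n)$ and $y_*>\eps x/u$. Use \eqref{e:glue} with $y=\lceil(1+\eps)y_*\rceil=o(n)$ and $x'=(x-uy_*)_+$.
\end{itemize}
In each case the probability is at least $e^{-(1+C\eps)J_n(x)}$ for large $n$. This proves the asymptotics in part (3).

Finally, let $x\ge\Delta'b_n$ with $\Delta'>\Delta$. Take $y=\lceil4x/(5u)\rceil$ in $J_n(x)$. Since $x^2/a(4x/(5u))$ increases with $x$, the computation leading to \eqref{e:T} gives
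\[
J_n(x)\le\frac{x^2}{2\sigma^2n}\Big[\frac1{25}+\frac{24}{25}\Big(\frac\Delta{\Delta'}\Big)^{5/3}+o(1)\Big].
\]
The bracket is eventually bounded away from $1$, which gives the last claim. \qed

\subsection{Finite-size scaling}\label{ss:fss}

Write $\beta_n=\beta_0+t$ with $t=t_n\ge0$, and let $\cW_t$ be the measure $e^{-tH}\dd W$ on $\{\tau=n\}$. Its total mass is $\frac12Z_n^{*,\delta_0,\beta_n}$. We use Proposition \ref{p:short} with $V=H$ and $u=K$. In Steps 1--3 we assume that $t=O(a(n)/n)$, so that $nt^2\to0$.

\step{1. The ballistic branch.} By Proposition \ref{p:short}(1),
\begin{equation}\label{e:ball}
\cW_t(Y=0)\sim\tfrac12Z_\infty e^{-tKn}.
\end{equation}
The same formula holds with $t$ replaced by $0$ or $2t$. Hence $\bbP_n(Y=0)\to1$, and $e^{-t(H-Kn)}\to1$ in $L^2(\bbP_n(\,\cdot\mid Y=0))$. Consequently, the total variation distance between $\bbP_n^{\delta_0,\beta_n}(\,\cdot\mid Y=0)$ and $\bbP_n$ tends to zero. Under either law, $(X,\Omega,H)/n\to(v,\rho,K)$ in probability, by Proposition \ref{p:short}(1) with $z=\pm n^{-1/2}$.

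\step{2. No mixtures.} Fix $\eps\in(0,1)$ and a much smaller $\eps'>0$. By Proposition \ref{p:short}(3),
\begin{equation}\label{e:mix}
\cW_t(Y=y)\le Ce^{-tK(n-y)-(\chi-\eps')a(y)} .
\end{equation}
By \eqref{e:ball} and Proposition \ref{p:drop}(2), the total mass of $\cW_t$ is at least $ce^{-tKn}$ and at least $e^{-(\chi+\eps')a(n)}$. Take the geometric mean of these two bounds with weights $1-y/n$ and $y/n$. This gives
\[
\bbP_n^{\delta_0,\beta_n}(Y=y)\le C\exp\big[(\chi+\eps')\,y\,a(n)/n-(\chi-\eps')a(y)\big].
\]
For $L<y\le(1-\eps)n$ we have
\[
\frac{y\,a(n)}{n\,a(y)}=\Big(\frac{y/\log y}{n/\log n}\Big)^{2/3}\le(1-\eps)^{2/3}+o(1).
\]
So the probability is at most $Ce^{-ca(y)}$, and therefore $\bbP_n^{\delta_0,\beta_n}(0<Y\le(1-\eps)n)\to0$.

\step{3. The collapsed branch.} By \eqref{e:mix} and Proposition \ref{p:drop}(2),
\begin{equation}\label{e:coll}
e^{-(\chi+o(1))a(n)}\le\cW_t(Y>(1-\eps)n)\le e^{-(\chi(1-\eps)^{1/3}-o(1))a(n)} .
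\end{equation}
Together with Steps 1--2, this proves part (3). Proposition \ref{p:short}(3) with $\theta=L^{-2}$ gives
\[
\cW_t\big(Y>(1-\eps)n,\ H>2K\eps n\big)\le e^{-cn/L^2},
\]
which is negligible compared with \eqref{e:coll}. Hence there is a sequence $\eps_n\to0$ such that, with probability tending to $1$,
\begin{equation}\label{e:dich}
\text{either}\quad Y=0\ \text{ and }\ |H/n-K|\le\eps_n,\qquad\text{or}\quad Y>0\ \text{ and }\ H/n\le\eps_n .
\end{equation}

\step{4. The transition point.} The function $p_n(\beta)=\bbP_n^{\delta_0,\beta}(H>Kn/2)$ is continuous. It is non-increasing because $H$ decreases stochastically as $\beta$ increases. By \eqref{e:ball}, \eqref{e:coll} and \eqref{e:dich}, $p_n(\beta_0+\gamma\chi a(n)/(Kn))$ tends to $1$ for $0\le\gamma<1$ and to $0$ for $\gamma>1$. So for large $n$ there is a $\beta_n^*$ with $p_n(\beta_n^*)=\frac12$, and $\beta_n^*-\beta_0\sim\chi a(n)/(Kn)$.

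Now let $\beta_n\ge\beta_0$ be any bounded sequence. By passing to subsequences we may assume that $s_n=n(\beta_n-\beta_n^*)\to s\in[-\infty,\infty]$.
\begin{itemize}
\item Let $s$ be finite. The measure at $\beta_n$ has density proportional to $e^{-s_nH/n}$ with respect to the measure at $\beta_n^*$, and both measures satisfy \eqref{e:dich}. So the odds of the first alternative against the second tend to $e^{-Ks}$. That is, $p_n(\beta_n)-\pi_n\to0$.
\item Let $s=-\infty$. Then $p_n(\beta_n)\to1$, by monotonicity and the finite case. Steps 1--3 apply because $\beta_0\le\beta_n\le\beta_n^*$ for large $n$.
\item Let $s=+\infty$. Then $H/n\to0$ in probability, by stochastic monotonicity and the finite case.
\end{itemize}
Part (2) now follows from Step 1 and \eqref{e:dich}.

For part (1), it remains to show that $H=o(n)$ forces $X=o(n)$ and $\Omega=o(n)$. The Cauchy--Schwarz inequality gives $|\Omega|\le\sqrt{nH}$. By Lemma \ref{l:app}(2), given a path that visits $R\ge\eps n$ sites, the energy $H$ stochastically dominates $c$ times a binomial variable with parameters $R$ and $c$. So the event $\{R\ge\eps n,\ H\le c^2\eps n/2\}$ has vanishing probability. Since $X\le R$, the proof is complete. \qed

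\appendix

\section{Estimates on the single-site weight}\label{app}

\begin{lemma}\label{l:app}
The following hold uniformly for $(\delta,\beta)$ in compact subsets of $\R\times(0,\infty)$.\\
{\rm(1)} $c\,\ell^{-1/2}\le g_{\delta,\beta}(\ell)\le C\ell^{-1/2}$ for all $\ell\in\N$.\\
{\rm(2)} Under $W_{\delta,\beta}$, given the path, the total charges $q_y$ at the visited sites are independent. Each satisfies $q_y^2\ge c$ with probability at least $c$. Each $|\omega_i|^3$ has conditional mean at most $C$.\\
{\rm(3)} For $\mu\ge0$, the operator $A_{\mu,\delta,\beta}$ is Hilbert--Schmidt. It depends continuously on $(\mu,\delta,\beta)$ in the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
By the Berry--Esseen theorem, $\bbP(\Omega_\ell\in[x,x+1])\le C\ell^{-1/2}$ for all $x$. Hence, with $f(q)=e^{\delta q-\beta q^2}$,
\begin{equation}\label{e:conc}
\sup_{x\in\R}\bbE f(x+\Omega_\ell)\le C(1+\ell)^{-1/2},\qquad\ell\in\N_0 .
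\end{equation}
The same theorem gives a constant $x_0$ such that $\bbP(1\le\Omega_\ell\le x_0)\ge c\,\ell^{-1/2}$ for large $\ell$. Since $g_{\delta,\beta}(\ell)>0$ for every $\ell$, this proves (1).

Given the path, the charges at different sites are independent. At a site with local time $\ell$ they have density $f(\Omega_\ell)/g_{\delta,\beta}(\ell)$ with respect to $\bbP$. The bound on $q_y$ follows from the previous estimates for large $\ell$, and from the non-degeneracy of $\Omega_\ell$ for the remaining $\ell$. The bound on $|\omega_i|^3$ follows by conditioning on $\omega_i$ and applying \eqref{e:conc} to the other $\ell-1$ charges. This proves (2).

Finally, $\sum_{i+j+1=\ell}Q(i,j)^2=\frac14\mathrm P(S_{2\ell-2}=0)\le C\ell^{-1/2}$. By (1), the squared Hilbert--Schmidt norm is at most $C\sum_\ell\ell^{-3/2}$. Continuity follows by dominated convergence.
\end{proof}

\end{document}
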